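# Freeze LTL with Many Registers in Lockstep

Claude

*Autonomous unpublished manuscript*

**Abstract.** Over finite data words, satisfiability for LTL with the freeze quantifier is decidable with one register and undecidable with two. We show that any number of registers may be allowed if they are used in *lockstep*: several stored data pass through a temporal operator together only while a fixed list of one-register formulae cannot tell them apart. The resulting fragment is closed under negation and strictly contains the one-register logic. It expresses first-in first-out service and observational determinism among unboundedly many sessions. Over finite data words, its satisfiability problem is decidable, and complete for the complexity class at the small Veblen ordinal, the level of Kruskal's tree theorem. Over infinite data words it is $\Pi^0_1$-complete. Allowing a second list of formulae, or a look-ahead of one position, makes the finitary problem undecidable.

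## 1. Introduction

### Context

In a data word, each position carries a letter and a datum, and data can only be tested for equality. Freeze LTL describes such words by storing the current datum in a register and comparing it with later ones. Demri and Lazić [2009] located the border of decidability in terms of the number of registers. With one register and future-time operators, satisfiability is decidable over finite words and $\Pi^0_1$-complete over infinite words. With two registers it is undecidable in both cases. The finitary one-register problem is now known to be Ackermann-complete [Figueira et al. 2011], that is, complete for level $\omega$ of the fast-growing hierarchy [Schmitz 2016].

One register suffices to say what happens to each datum separately. Many specifications, however, compare the futures of two data. Requests should be served in their order of arrival. Two sessions should receive the same outputs for as long as they supply the same inputs.

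Several decidable extensions and variants are known.

- Flat formulae may use many registers, but are not closed under negation [Demri et al. 2007].
- Figueira [2012] added two forms of quantification over data to the one-register logic, again giving up negation.
- One-register alternating automata remain decidable over linearly ordered data, where they correspond to one-clock alternating timed automata [Figueira et al. 2016].
- Closest to the present work, Decker and Thoma [2016] let the single register hold a tuple of hierarchically ordered attributes. Their logic is complete for level $\varepsilon_0$. Balasubramanian and Schmidt [2026] repaired the lower bound and determined the complexity for each depth of the hierarchy.

The last two extensions enrich the data domain and keep one register.

### Contribution

We keep the data domain and allow arbitrarily many registers. Fix a list of one-register formulae, called the *observer*. A subformula with at most one free register is unrestricted. A subformula with several free registers may inspect them only through the observer, and may move forwards only until the observer first distinguishes two of them. We call this the *lockstep fragment*. For each observer it is closed under Boolean operations and contains the whole one-register logic. It expresses both specifications above, and it encodes ordered and hierarchical data.

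Our main result is the following.

**Theorem.** *Satisfiability for the lockstep fragment is decidable over finite data words. It is* $\mathsf{Veblen}$*-complete, and the lower bound holds with two registers. Over infinite data words it is $\Pi^0_1$-complete.*

The class $\mathsf{Veblen}$ is defined in Section 2.3. It lies at the small Veblen ordinal, far above $\varepsilon_0$. Decidability holds because the observable futures of the data form a tree, which determines every lockstep formula. The lower bound shows that the strength of Kruskal's theorem [1960] is really needed. We also show that two small relaxations of the fragment are undecidable, although we do not claim that it is maximal.

Several ingredients come from earlier work. Well-quasi-orders have been applied to registers since Kaminski and Francez [1994], and Kruskal's theorem was applied to linked lists by Padon et al. [2016]. Lemma 4.2 is known in substance [Schmidt 1979; Rathjen and Weiermann 1993; Hasegawa 1994; Weiermann 1994]. We prove it so that both our bounds refer to the same function.

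The lower bound uses the scheme of running a long computation forwards and then backwards [Chambart and Schnoebelen 2008; Schnoebelen 2010]. We combine it with the idea of repeating a faulty simulation until one repetition must be correct (cf. [Mayr 2003]), which removes the need for an exact inverse. Our descent routine is related to the approximations of path orders in [Buchholz 1995].

### Organisation

Section 2 fixes notation. Section 3 defines the fragment and compares it with the one-register logic. Sections 4 and 5 prove the upper and lower bounds, and Section 6 summarises them.

## 2. Preliminaries

### 2.1 LTL over Data Words

Fix an infinite set $\mathbb D$ of data. A *data word* over a finite alphabet is a nonempty finite or infinite sequence $\sigma=(a_0,d_0)(a_1,d_1)\cdots$ of letters paired with data. We write $D_i=\{d_0,\dots,d_{i-1}\}$.

Formulae of freeze LTL are given by
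$$\phi ::= a\mid\top\mid\neg\phi\mid\phi\wedge\phi\mid \mathsf X\phi\mid\phi\,\mathsf U\,\phi\mid{\downarrow_r}\phi\mid{\uparrow_r},$$
where $a$ is a letter and $r\geq 1$ a register. They are evaluated at a position $i$, under a valuation $v$ that assigns data to the free registers. The formula ${\downarrow_r}\phi$ holds if $\phi$ holds under $v[r\mapsto d_i]$, and ${\uparrow_r}$ holds if $v(r)=d_i$.

The other operators have their usual meanings, and $\mathsf X\phi$ is false at a last position. We use the abbreviations $\mathsf F$ and $\mathsf G$, and the *expansion law*
$$\alpha\,\mathsf U\,\beta\;\equiv\;\beta\vee(\alpha\wedge\mathsf X(\alpha\,\mathsf U\,\beta)).$$
A *model* of a sentence is a data word that satisfies it at position $0$. The fragment that uses only register $1$ is $\mathrm{LTL}^\downarrow_1$.

### 2.2 Orders on Terms

All our signatures are finite and have exactly one constant, $0$, whose height is zero. The *embedding* $\sqsubseteq$ is the least relation such that:

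- $0\sqsubseteq0$;
- $s\sqsubseteq g(t_1,\dots,t_j)$ if $s\sqsubseteq t_i$ for some $i$;
- $g(s_1,\dots,s_j)\sqsubseteq g(t_1,\dots,t_j)$ if $s_i\sqsubseteq t_i$ for all $i$.

If $s\sqsubseteq t$, there is an injection from the inner nodes of $s$ to those of $t$ that preserves symbols, and preserves the relation "lies in the $i$th argument of" for each $i$. A sequence $x_0,x_1,\dots$ in an ordered set is *bad* if there are no $i<j$ with $x_i\le x_j$.

For $k\ge2$, let $T_k$ be the set of terms over $0$ and one $k$-ary symbol $f$. In the *lexicographic path order*, $0$ is least, and $s\prec t=f(t_1,\dots,t_k)$ holds iff one of the following does:

- $s\preceq t_i$ for some $i$;
- $s=f(s_1,\dots,s_k)$, every $s_j\prec t$, and $(s_1,\dots,s_k)$ is lexicographically below $(t_1,\dots,t_k)$.

This is a well-order in which $f$ is monotone [Dershowitz 1987]. The definition gives:

> **(L)** If $s_j\preceq t_j$ for $j<i$, $s_i\prec t_i$, and $s_j\prec f(t_1,\dots,t_k)$ for $j>i$, then $f(s_1,\dots,s_k)\prec f(t_1,\dots,t_k)$.

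The *numerals* are $\underline 0=0$ and $\underline{n+1}=f(0,\dots,0,\underline n)$.

### 2.3 Complexity Classes

For $k,n\ge2$, let $V(k,n)$ be the greatest $L$ for which there is a sequence
$$t_0\succ t_1\succ\dots\succ t_L$$
in $T_k$ with each $t_i$ of height at most $n^{2^i}$. It exists by König's lemma, and exhaustive search computes it in time elementary in $k$, $n$ and $L$. The function $V$ is monotone in both arguments (for $k$, pad with a leading $0$), and $V(k,n)\ge n$. Moreover,
$$V(k,n+1)\ \ge\ 2^{2^{V(k,n)}}.\tag{E}$$
To see this, replace each $t_i$ by $f(\underline1,t_i,0,\dots,0)$, and continue with the numerals from $(n+1)^{2^{L+1}}$ down to $0$. The new sequence descends by (L).

A problem is in $\mathsf{Veblen}_k$ if it is decidable in time $V(k,p(n))$ for some elementary function $p$. It is in $\mathsf{Veblen}$ if it is decidable in time $V(p(n),p(n))$ for such a $p$. Hardness refers to elementary many-one reductions.

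*Remark 2.1.* The order types of the $T_k$ have the small Veblen ordinal as their supremum [Dershowitz and Okada 1988; Moser 2009]. That ordinal measures the strength of Kruskal's theorem [Rathjen and Weiermann 1993] and exceeds those of Peano arithmetic and $\mathsf{ATR}_0$. By the standard description of provably total functions through descending sequences [Friedman and Sheard 1995], neither theory proves termination of any algorithm for a $\mathsf{Veblen}$-hard problem. Our proofs do not use this remark.

## 3. The Lockstep Fragment versus One Register

An *observer* of *width* $m\ge1$ is a list $o_1,\dots,o_m$ of formulae of $\mathrm{LTL}^\downarrow_1$, in which register $1$ may be free. The *view* of a datum $d$ at a position is the vector in $\{0,1\}^m$ of their truth values there, when the register holds $d$.

Let $o_j[r]$ be $o_j$ with its register renamed to $r$. For a finite set $R$ of registers, the following formula says that the stored data have equal views:
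$$E_R=\bigwedge_{r,s\in R}\ \bigwedge_{j=1}^m\big(o_j[r]\Leftrightarrow o_j[s]\big).$$

**Definition 3.1.** Given an observer, let $\Lambda_R$, for finite sets $R$ of registers, be the least sets of formulae such that:

1. $\Lambda_R$ contains $\top$, the letters, the formulae $o_j[r]$ for $r\in R$, and all of $\Lambda_\emptyset$. It is closed under $\neg$ and $\wedge$.
2. If $r\notin R$ and $\phi\in\Lambda_{R\cup\{r\}}$, then ${\downarrow_r}\phi\in\Lambda_R$.
3. If $|R|\le1$, then $\Lambda_R$ contains ${\uparrow_r}$ for $r\in R$ and is closed under $\mathsf X$ and $\mathsf U$.
4. If $|R|\ge2$ and $\phi,\psi\in\Lambda_R$, then $E_R\wedge\mathsf X\phi$ and $(E_R\wedge\phi)\,\mathsf U\,\psi$ are in $\Lambda_R$.

A *lockstep sentence* is a member of $\Lambda_\emptyset$.

The observer is part of the input to the satisfiability problem. Whatever the observer, every sentence of $\mathrm{LTL}^\downarrow_1$ is a lockstep sentence. We write $E$ for $E_{\{1,2\}}$, and $E\,\mathsf U\,\psi$ for $(E\wedge\top)\,\mathsf U\,\psi$.

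*Example 3.2 (first in, first out).* With the observer $o=\mathit{out}\wedge{\uparrow_1}$, the following sentence says that no datum overtakes one that is already waiting:
$$\mathsf G\Big(\mathit{in}\Rightarrow{\downarrow_1}\neg\big(\neg o[1]\ \mathsf U\ (\mathit{in}\wedge{\downarrow_2}(E\ \mathsf U\ (o[2]\wedge\neg o[1])))\big)\Big).$$

*Example 3.3 (observational determinism).* Let data be sessions, and let the letter $\mathit{tick}$ separate rounds. Take $o_1=\mathit{tick}\wedge\mathsf X(\neg\mathit{tick}\ \mathsf U\ (\mathit{req}\wedge{\uparrow_1}))$, and let $o_2$ be the same with $\mathit{grant}$ for $\mathit{req}$. Consider
$$\mathsf G\Big(\mathit{open}\Rightarrow{\downarrow_1}\neg\big(\neg\mathit{tick}\ \mathsf U\ (\mathit{open}\wedge{\downarrow_2}(E\ \mathsf U\ (\neg E\wedge(o_1[1]\Leftrightarrow o_1[2]))))\big)\Big).$$
It says that two sessions opened in the same round receive the same grants in later rounds, for as long as they make the same requests. This is a version for sessions of a standard hyperproperty [Clarkson et al. 2014].

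*Example 3.4 (richer data).* A finite word over ordered data can be encoded by appending a list of its data in increasing order, under a new letter $\#$. With $o=\#\wedge{\uparrow_1}$, the formula ${\downarrow_2}(E\ \mathsf U\ (o[1]\wedge\neg o[2]))$ says that the stored datum is smaller than the current one.

For nested equivalence relations, append one list for each relation, coarsest first, giving its classes one after another. Let the observer say that a class begins here and contains the stored datum. Two data are then equivalent at level $j$ iff $E$ holds until the end of the $j$th list.

The restriction on several registers is used only through the next lemma.

**Lemma 3.5.** *Let $|R|\ge2$, $\phi\in\Lambda_R$ and $v,v':R\to\mathbb D$. Suppose that $v(r)$ and $v'(r)$ have the same view at $p$, for every $r\in R$ and every position $p\ge i$ such that $E_R$ holds under $v$ throughout $[i,p)$. Then $\phi$ has the same truth value at $i$ under $v$ and $v'$.*

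*Proof.* We use induction on $\phi$. The hypothesis implies that $E_R$ first fails at the same position under $v$ and $v'$, if it fails at all. The cases of rule 1 are immediate.

For rule 2, both valuations are extended by the same datum. Since $E_{R\cup\{r\}}$ implies $E_R$, the hypothesis is inherited.

The formulae of rule 4 depend on their arguments only at positions $p$ such that $E_R$ holds throughout $[i,p)$. The hypothesis is inherited at those positions. ∎

The *state formulae* of a lockstep sentence $\phi$ are $\phi$ itself, its until-subformulae, and the arguments of its $\mathsf X$ operators. Each state formula $\chi$ belongs to $\Lambda_{R(\chi)}$ for some set $R(\chi)$ of registers of $\phi$. We fix such sets, with $R(\phi)=\emptyset$.

**Lemma 3.6.** *Let $i$ be a position of $\sigma$, let $\tau$ be a data word, and let $e:D_i\to\mathbb D$ be injective. Suppose that*
$$\sigma,i\models_v\chi\iff\tau,0\models_{e\circ v}\chi$$
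*for all state formulae $\chi$ and all $v:R(\chi)\to D_i$. Let $\sigma'$ consist of the first $i$ positions of $\sigma$, renamed by $e$, followed by $\tau$. Then*
$$\sigma,p\models_v\psi\iff\sigma',p\models_{e\circ v}\psi$$
*for all subformulae $\psi$, positions $p<i$ and valuations $v$ into $D_i$. Moreover, $\sigma$ is a model of $\phi$ iff $\sigma'$ is.*

*Proof.* Use downward induction on $p$, and for each $p$ induction on $\psi$, treating $\mathsf U$ by the expansion law. A freeze quantifier before position $i$ stores a member of $D_i$, and $e$ preserves the outcomes of equality tests. Position $i$ is consulted only for state formulae. The last claim follows by taking $p=0$, or directly from the hypothesis if $i=0$. ∎

**Theorem 3.7.** *The lockstep fragment is strictly more expressive than $\mathrm{LTL}^\downarrow_1$.*

*Proof.* Suppose a sentence $\phi$ of $\mathrm{LTL}^\downarrow_1$ is equivalent to that of Example 3.2. Fix $n$ data. For each ordering $\pi$ of them, let $\sigma_\pi$ and $\tau_\pi$ list them in that order, under the letters $\mathit{in}$ and $\mathit{out}$ respectively. Then $\sigma_\pi\tau_{\pi'}$ is a model iff $\pi=\pi'$.

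There are only $2^{O(n)}$ assignments of truth values to the state formulae of $\phi$ on these data. For large $n$, two different words $\tau_\pi$ and $\tau_{\pi'}$ therefore give the same assignment. By Lemma 3.6, $\sigma_\pi\tau_{\pi'}$ is a model, a contradiction. ∎

## 4. Upper Complexity Bounds

Throughout this section, $\phi$ is a lockstep sentence whose observer has width $m$, and $k=2^m$. We first encode by a term everything that a suffix says about a finite set of data.

**Lemma 4.1.** *There is a signature of elementarily many $k$-ary symbols with the following property. To each data word $\sigma$, position $i$ and finite $D\subseteq\mathbb D$, one can assign a term $T(i,D)$ with at most $2|D|+1$ inner nodes. If $T(i,D)\sqsubseteq T(j,D')$, then there is an injection $e:D\to D'$ with*
$$\sigma,i\models_v\chi\iff\sigma,j\models_{e\circ v}\chi$$
*for all state formulae $\chi$ and all $v:R(\chi)\to D$.*

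*Proof.* The *trace* of a datum is the sequence of its views from position $i$ on. We define $t(C)$ for $C\subseteq D$, starting with $t(\emptyset)=0$.

Suppose all members of a nonempty $C$ have the same trace. Then $t(C)$ is a chain with one *datum node* for each $d\in C$. The nodes are linked through their first arguments, and all remaining arguments are $0$. The symbol at $d$ records which state formulae hold at $i$ when all their registers contain $d$.

Otherwise, take the first position from $i$ on at which the views of $C$ differ. For $w\in\{0,1\}^m$, let $C_w$ contain the members whose view there is $w$. Then $t(C)$ is a *branching node* whose $w$th argument is $t(C_w)$. Its symbol records the pairs $(\chi,\pi)$, with $\pi:R(\chi)\to\{0,1\}^m$ nonconstant, such that $\chi$ holds at $i$ under some $v$ satisfying $v(r)\in C_{\pi(r)}$ for all $r$. By Lemma 3.5, $\chi$ then holds under every such $v$.

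Finally, $T(i,D)$ has a *root node* with arguments $t(D),0,\dots,0$. Its symbol records which state formulae with $R(\chi)=\emptyset$ hold at $i$. The three kinds of node use disjoint sets of symbols. The size bounds are clear.

An embedding maps datum nodes injectively to datum nodes, which defines $e$. The claim follows from the root symbol if $R(\chi)=\emptyset$, and from the datum symbols if $|R(\chi)|=1$. Let $|R(\chi)|\ge2$.

If the data in the range of $v$ lie on one chain, so do their images, because the embedding preserves ancestry. By Lemma 3.5, we may then replace $v$ and $e\circ v$ by corresponding constant valuations. The datum symbols give the claim.

Otherwise the lowest common ancestor of these data is a branching node. Let $\pi(r)$ be its argument that contains $v(r)$, so that $\pi$ is nonconstant. The image of this node has the same symbol, and has $e(v(r))$ in its argument $\pi(r)$. On both sides, $\chi$ holds iff the symbol records $(\chi,\pi)$. ∎

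**Lemma 4.2.** *There is a polynomial $q$ with the following property. Let $x_0,\dots,x_{N-1}$ be a $\sqsubseteq$-bad sequence of terms over $0$ and $\ell$ symbols of arity $k$, where $x_i$ has at most $c(i+1)$ inner nodes and $c\geq 1$. Then $N\le V(k+2,q(k,\ell,c))$.*

*Proof.* Consider the *types*
$$A::=\mathbf0\mid\mathbf1\mid A+A\mid A\times A\mid\mu(A_k,\dots,A_0).$$
They denote ordered sets. The first four forms are the empty set, a point, disjoint sum, and product with the componentwise order.

The elements of $\mu(A_k,\dots,A_0)$ are the finite trees $(b;x_1,\dots,x_l)$ with $l\le k$ and label $b\in A_l$. Here $x\le y$ if $x$ is below a child of $y$, or if their roots have equally many children and the labels and corresponding children are related by $\le$.

Let $\delta(A)$ be the nesting depth of a type. Let $|x|$ count the points, injections, pairs and tree nodes in an element, including those inside labels.

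We read types as terms of $T_{k+2}$. The types $\mathbf0$ and $\mathbf1$ are the numerals $\underline0$ and $\underline1$, and
$$A+B=f(\underline1,A,B,0,\dots),\quad A\times B=f(\underline2,A,B,0,\dots),\quad\mu(A_k,\dots,A_0)=f(\underline3,A_k,\dots,A_0).$$
The height of the term $A$ is at most $\delta(A)+3$.

*Claim.* For every $a\in A$ there are a type $A_a\prec A$ and a map $e_a:\{x\in A: a\not\le x\}\to A_a$ such that $e_a(x)\le e_a(y)$ implies $x\le y$, and
$$\delta(A_a)\le\delta(A)+(k+2)|a|,\qquad|e_a(x)|\le(k+2)|x|.$$

We use induction on $|a|$.

- For $\mathbf1$, take $\mathbf0$.
- For $B+C$ with $a$ coming from $b\in B$, take $B_b+C$, and apply $e_b$ on the left summand. The other case is symmetric.
- For $B\times C$ with $a=(b,c)$, take $(B_b\times C)+(B\times C_c)$. Send $(x,y)$ to $(e_b(x),y)$ if $b\not\le x$, and to $(x,e_c(y))$ otherwise.

In these cases the claim follows from (L) and the induction hypothesis.

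Now let $A=\mu(A_k,\dots,A_0)$ and $a=(c;a_1,\dots,a_j)$. To form $A_a$, replace $A_j$ by $(A_j)_c$ and, if $j>0$, replace $A_{j-1}$ by
$$A_{j-1}+(A_j\times A_{a_1})+\dots+(A_j\times A_{a_j}).$$
By (L), sums and products of types below $A$ are below $A$. Another use of (L) gives $A_a\prec A$.

Let $x=(b;x_1,\dots,x_l)$ with $a\not\le x$. Then $a\not\le x_h$ for each $h$. Define $e_a(x)$ by three clauses.

1. If $l\ne j$, keep the label, placing it in the first summand if $l=j-1$. Apply $e_a$ to the children.
2. If $l=j$ and $c\not\le b$, use the label $e_c(b)$. Apply $e_a$ to the children.
3. If $l=j$ and $c\le b$, choose $i$ with $a_i\not\le x_i$. Use the label $(b,e_{a_i}(x_i))$ in the $i$th new summand, and the children $e_a(x_h)$ for $h\ne i$.

Suppose $e_a(x)\le e_a(y)$. We show $x\le y$ by induction on $y$. If $e_a(x)$ is below a child $e_a(y_h)$, then $x\le y_h\le y$. Otherwise the roots match. They were then produced by the same clause, with the same $i$ in clause 3. Comparing labels and children gives $x\le y$.

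The new type puts at most $k+2$ constructors above types of depth at most $\delta(A)+(k+2)(|a|-1)$. Each constructor of $x$ is processed once and becomes at most $k+2$ constructors. This proves the claim.

Our terms are the elements of $A^0=\mu(\mathbf1+\dots+\mathbf1,\mathbf0,\dots,\mathbf0,\mathbf1)$, with $\ell$ summands. For $C=c(\ell+2k+3)$, we have $\delta(A^0)\le C$ and $|x_i|\le C(i+1)$.

Apply the claim to the first element of the sequence, and map the remaining elements into the new type. They still form a bad sequence. Repeating this gives $A^0\succ A^1\succ\dots\succ A^N$, with
$$\delta(A^i)\le C+\sum_{j=1}^{i}(k+2)^jCj\le C(2k+5)^i.$$
Hence $N\le V(k+2,(C+3)(2k+5))$. ∎

**Theorem 4.3.** *Over finite data words, satisfiability for lockstep sentences is in $\mathsf{Veblen}$. For observers of fixed width $m$, it is in $\mathsf{Veblen}_{2^m+2}$.*

*Proof.* Let $\sigma$ be a shortest model. Suppose $T(i,D_i)\sqsubseteq T(j,D_j)$ for positions $i<j$. By Lemmas 4.1 and 3.6, the first $i$ positions, suitably renamed and followed by the suffix from $j$, form a shorter model. So the terms $T(i,D_i)$ form a bad sequence.

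By Lemma 4.2, the length of $\sigma$ is at most $L=V(k+2,n)$, for an $n$ elementary in the input size. We may assume that $n$ exceeds both $k$ and the input size. Computing $L$ and checking all data words of length at most $L$, up to renaming, takes time elementary in $L$. By (E), that time is at most $V(k+2,n+O(1))$. ∎

Over infinite words, the same shortening bounds the time needed to fulfil eventualities.

**Theorem 4.4.** *Over infinite data words, satisfiability for lockstep sentences is $\Pi^0_1$-complete.*

*Proof.* Hardness holds already for $\mathrm{LTL}^\downarrow_1$ [Demri and Lazić 2009].

Consider a model and a position $b\ge1$. An *obligation* of $b$ is a subformula $\alpha\,\mathsf U\,\beta$ together with a valuation into $D_b$ under which it holds at $b$. It is *pending* at $i$ if $\beta$ fails under that valuation throughout $[b,i)$. The *deadline* of $b$ is the least $b'>b$ at which no obligation is pending.

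For $b\le i<b'$, enrich $T(i,D_i)$ in two ways. Add to the symbol of each $d\in D_b$ the name $d$, and add to the root symbol the set of pending obligations.

Suppose the term at $i$ embeds in the term at $j$, where $i<j<b'$. The resulting injection fixes $D_b$ pointwise. Lemma 3.6 gives a model with the same first $b$ positions, the same truth values there under valuations into $D_b$, and the same obligations. The obligations pending at $i$ in the new model are those pending at $j$ in the old one, so the deadline has decreased.

Repeat this until the sequence of terms is bad. By Lemma 4.2, the deadline is then at most some $B(b)>b$ computable from $\phi$ and $b$. Put $b_0=1$ and $b_{h+1}=B(b_h)$. Treating $b_0,b_1,\dots$ in turn shows the following: if $\phi$ is satisfiable, then for every $n$ it has a model in which the deadline of $b_h$ is at most $b_{h+1}$ for all $h<n$.

A *table* of length $N\le\omega$ is a data word of length $N$, together with a truth value for each subformula, position $p<N$ and valuation into $D_{p+1}$. We require that:

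- $\phi$ is marked true at $0$;
- the marks obey the clauses for atoms, $\neg$, $\wedge$ and $\downarrow$, and, when $p+1<N$, the clause for $\mathsf X$ and the expansion law;
- if $b_{h+1}\le N$ and $\alpha\,\mathsf U\,\beta$ is marked true at $b_h$ under a valuation into $D_{b_h}$, then $\beta$ is marked true under it somewhere in $[b_h,b_{h+1})$.

A satisfiable $\phi$ has tables of all finite lengths. Conversely, there are finitely many tables of each finite length up to renaming. So if tables of all finite lengths exist, König's lemma gives an infinite one.

The marks of an infinite table are correct, by induction on subformulae. The only case not settled by the local clauses is an $\alpha\,\mathsf U\,\beta$ marked true at $p$, with $\beta$ never marked true from $p$ on. It would remain marked true at some $b_h>p$, contrary to the third requirement.

Thus $\phi$ is satisfiable iff it has a table of every finite length, which is a $\Pi^0_1$ condition. ∎

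## 5. Lower Complexity Bounds

We first show that two registers can simulate unreliable machines that store terms. We then program such machines to count up to $V(k,n)$.

### 5.1 Term Machines

A *term machine* has a finite control with an initial and a final location, and finitely many variables. The variables hold terms over a signature whose symbols other than $0$ have arity at least $3$. Each transition carries one of the following instructions, in which the variables are distinct.

- **Pack** $x\leftarrow g(y_1,\dots,y_j)$: set $x$ to $g$ applied to the contents of the $y_i$, and set every $y_i$ to $0$.
- **Unpack** $g(y_1,\dots,y_j)\leftarrow x$: choose any subterm $g(t_1,\dots,t_j)$ of the content of $x$, set each $y_i$ to $t_i$, and set $x$ to $0$.
- **Zero** $x$: set $x$ to $0$.
- **Swap** $x,y$: exchange their contents.

A step is *exact* if it discards nothing. For pack and zero, this means that $x$ was $0$. For unpack, it means that all $y_i$ were $0$ and the chosen subterm is the whole content of $x$. Swaps are always exact. An *accepting run* leads from the initial location, with all variables $0$, to the final location.

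**Theorem 5.1.** *Given a term machine of maximum arity $m$, one can compute in polynomial time a lockstep sentence with two registers and an observer of width $m$, such that:*

- *if the machine has an exact accepting run, the sentence has a finite model;*
- *if the sentence has a finite model, the machine has an accepting run.*

*Proof.* The letters are the variables and the transitions. A run $\delta_1\cdots\delta_N$ is written backwards, as
$$C_N\,\delta_N\,C_{N-1}\cdots\delta_1\,C_0,$$
where each *block* $C_h$ is a nonempty sequence of positions labelled by variables. The data listed under $x$ in $C_h$ stand for leaves of the term in $x$.

Let $\mathit{Var}$ be the disjunction of the variables, and $\mathit{pack}_g$ that of the transitions which pack $g$. Put
$$\mathit{has}_x=\mathit{Var}\ \mathsf U\ (x\wedge{\uparrow_1}),\qquad\langle\delta\rangle\psi=\mathit{Var}\ \mathsf U\ (\delta\wedge\mathsf X\psi).$$
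The observer formula $o_i$ is the disjunction of $\delta\wedge\mathsf X\,\mathit{has}_{y_i}$ over all transitions $\delta$ with an instruction $x\leftarrow g(y_1,\dots,y_j)$, $j\ge i$.

The *sources* of a variable under $\delta$ are the variables from which it obtains its content.

- For a pack, $x$ has sources $y_1,\dots,y_j$, and the $y_i$ have none.
- For an unpack, each $y_i$ has source $x$, and $x$ has none.
- A zeroed variable has none, and swapped variables are each other's source.
- Every other variable is its own source.

The sentence is the conjunction of the following conditions.

(a) The word has the displayed shape, and $\delta_1\cdots\delta_N$ is a path from the initial to the final location. If $\delta_h$ unpacks into $y_1,\dots,y_j$, then every $y_i$ occurs in $C_h$. This needs no registers.

(b) No datum occurs twice in a block: $\mathsf G(\mathit{Var}\Rightarrow{\downarrow_1}\neg\mathsf X(\mathit{Var}\ \mathsf U\ (\mathit{Var}\wedge{\uparrow_1})))$.

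(c) For all $\delta$ and $x$, $\mathsf G(x\wedge\langle\delta\rangle\top\Rightarrow{\downarrow_1}\psi)$. Here $\psi$ is the disjunction of $\langle\delta\rangle\mathit{has}_y$ over the sources $y$ of $x$, or $\neg\mathsf X\mathsf F{\uparrow_1}$ if there are none.

(d) For each $\delta$ with an instruction $g(y_1,\dots,y_j)\leftarrow x$, and all $i\ne i'$,
$$\mathsf G\Big(y_i\wedge\langle\delta\rangle\top\Rightarrow{\downarrow_1}\neg\big(\mathit{Var}\ \mathsf U\ (y_{i'}\wedge{\downarrow_2}\neg(E\ \mathsf U\ (\mathit{pack}_g\wedge o_i[1]\wedge o_{i'}[2])))\big)\Big).$$

By (b), a view has at most one true component. We denote the view by the index of that component, or by $0$. Views are nonzero only at pack transitions.

Say that two data have *type* $(g,i,i')$ after $C_h$ if the first position to its right at which their views differ packs $g$, and their views there are $i$ and $i'$. Condition (d) says that, if $\delta_h$ unpacks $g$, then any data listed under $y_i$ and $y_{i'}$ in $C_h$ have this type.

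Given a model, we construct a run by induction on $h$. We also map the data listed under each variable in $C_h$ to leaves of its content after $h$ steps. We maintain the following invariant for each variable.

> (∗) Data mapped to the same leaf have equal views everywhere to the right of $C_h$. Data mapped to different leaves have type $(g,i,i')$ after $C_h$, where the lowest common ancestor of the leaves has symbol $g$ and contains them in its $i$th and $i'$th arguments.

For $h=0$ this is trivial. For the step, there are four kinds of variable.

If a variable has no source, its data do not occur further right, so their views there are all $0$. Map them to its only leaf.

If a variable receives the unchanged content of its source, its data have view $0$ at $\delta_h$. They keep their leaves.

If $x$ is the target of a pack, its data that come from $y_i$ have view $i$ at $\delta_h$. They keep their leaves, which now lie in the $i$th argument.

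Finally, let $\delta_h$ unpack $g$ from $x$ into $y_1,\dots,y_j$. All views at $\delta_h$ are $0$. Choose one datum under each $y_i$ in $C_h$. By (c), these data are listed under $x$ in $C_{h-1}$, so they have leaves $z_1,\dots,z_j$ in the old content of $x$. By (d) and (∗), the lowest common ancestor of $z_i$ and $z_{i'}$ is a $g$-node that contains them in its arguments $i$ and $i'$.

Take three distinct indices $i,i',i''$. Suppose the ancestor for $z_i,z_{i'}$ were strictly below the one for $z_i,z_{i''}$. Then $z_i$ and $z_{i'}$ would lie in a single argument of the latter, whose index would be both $i$ and $i'$. Hence all these ancestors are one node $u$.

Since $j\ge3$, changing one chosen datum leaves a pair of the others in place, so $u$ does not depend on the choices. All data under $y_i$ therefore have their leaves in the $i$th argument of $u$. We unpack at $u$, and (∗) is preserved. This completes the construction of an accepting run.

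Conversely, take an exact accepting run. Give every leaf its own datum, which travels with it, using a fresh datum whenever a variable is set to $0$. Let each block list all current leaves, and give the transition positions a datum used nowhere else. Conditions (a)–(c) hold. The invariant (∗) holds by induction on the run, and implies (d). ∎

### 5.2 Computing with Errors

Fix $k\ge2$. Our programs use variables of two sorts.

An *expression* is a term over $0$ and one symbol $g$ of arity $k+1$.

A *stack* is either $0$ or a *frame* $F(t_1,\dots,t_j,S)$, where the $t_i$ are expressions and $S$ is a stack. Each kind of stack has its own frame symbols. A *counter* is a stack with a single ternary frame symbol, and its value is its number of frames.

All instructions will respect these sorts, so all runs do too.

To *shrink* a variable is to replace its expression by one that embeds in it, or to remove frames from the top of its stack. To *enlarge* it is the converse. A *down-run* interleaves exact steps with shrinkings, and an *up-run* interleaves them with enlargements.

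The *reversal* of a program is obtained by reversing its transitions, exchanging its initial and final locations, and exchanging pack with unpack. Every step consists of shrinkings followed by an exact step, and exact steps are invertible. Therefore:

> Every run of a program is a down-run. Every run of its reversal, read backwards, is an up-run of the program.

A test "$x=0$" is a choice between the instruction zero $x$ and an unpack followed by the corresponding pack. Every routine begins by applying zero to the variables that it uses, other than its inputs. In an exact run, it leaves its auxiliary variables at $0$.

Counters are copied and squared by the usual transfer loops. For instance, the loop that empties $x$ into $y$ and $z$ preserves $x+y$ and $x+z$ when it is exact. The results are thus at most the correct ones in down-runs, and at least the correct ones in up-runs.

**Recursion.** Let $\mathcal C$ be a routine that takes $k+1$ pairs of expressions and returns one pair. The routine $\mathrm{Fold}(\mathcal C)$ maps $0$ to $(0,0)$. It maps $g(t_1,\dots,t_{k+1})$ to the result of $\mathcal C$ on the pairs computed for the $t_i$.

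It is implemented with frames $F_1,\dots,F_{k+1}$, where $F_i$ holds $i-1$ computed pairs and the expressions $t_{i+1},\dots,t_{k+1}$. The arity of $F_i$ is $k+i$. The routine alternates between two modes.

- To *call* $t$: if $t=0$, return $(0,0)$. Otherwise unpack it, push $F_1$, and call $t_1$.
- To *return* a pair: if the stack is $0$, stop. Otherwise pop a frame $F_i$. If $i\le k$, push $F_{i+1}$ with the new pair added, and call $t_{i+1}$. If $i=k+1$, run $\mathcal C$ and return its result.

**Lemma 5.2.** *Let $\rho$ be a relation between expressions and pairs of expressions such that:*

1. *$\rho(0,(0,0))$ holds;*
2. *$\rho(t,p)$ is preserved by enlarging $t$ and by shrinking $p$;*
3. *if $\rho(t_i,p_i)$ for all $i$, then $\rho(g(t_1,\dots,t_{k+1}),p)$ for every result $p$ of a down-run of $\mathcal C$ on $p_1,\dots,p_{k+1}$.*

*Then $\rho(t,p)$ holds for every result $p$ of a down-run of $\mathrm{Fold}(\mathcal C)$ on $t$. The same is true with up-runs in place of down-runs, and with enlarging and shrinking exchanged.*

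*Proof.* Read each frame as a context $g(\dots,\square,\dots)$, including a frame whose parts are currently held in variables. Say that a state *represents* $t'$ if $t'$ is obtained by putting the current expression or pair into these nested contexts, and replacing each pair by some expression related to it by $\rho$.

Initially the state represents $t$. The exact steps of the two modes preserve a represented expression. By condition 3, so does a completed run of $\mathcal C$.

In a down-run, shrinking a pair preserves what is represented. Shrinking an expression or removing frames leads to a state that represents something embedded in the previous expression. At the end, then, $\rho(t',p)$ holds for some $t'\sqsubseteq t$, and condition 2 gives $\rho(t,p)$.

For up-runs, conditions 1 and 2 imply that every pair is related to $0$. Inserted frames can therefore be read as contexts too. The symmetric argument gives $\rho(t',p)$ for some $t'\sqsupseteq t$, and hence $\rho(t,p)$. ∎

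To *copy* an expression, let $\mathcal C$ apply $g$ to the first components and to the second components. By Lemma 5.2, both copies embed in the original in a down-run, and the original embeds in both in an up-run. Whenever an operand is needed again, we copy it first. To *erase* an expression by exact steps, let $\mathcal C$ just return its first pair.

**Descent.** An expression stands for a list of terms of $T_k$. Its *value* is the maximum of that list. We define value and *depth* by $\mathrm{val}(0)=0$, $\|0\|=0$, and, for $t=g(t_1,\dots,t_{k+1})$,
$$\mathrm{val}(t)=\max\big(f(\mathrm{val}(t_1),\dots,\mathrm{val}(t_k)),\ \mathrm{val}(t_{k+1})\big),$$
$$\|t\|=\max\big(1+\|t_1\|,\dots,1+\|t_k\|,\ \|t_{k+1}\|\big).$$
Both are monotone under $\sqsubseteq$. The height of $\mathrm{val}(t)$ is at most $\|t\|$, and $\mathrm{val}(t)=0$ only if $t=0$.

To *merge* $u$ into $y$, repeat the following while $u\ne0$: unpack $u$ as $g(u_1,\dots,u_{k+1})$, set $y$ to $g(u_1,\dots,u_k,y)$, and set $u$ to $u_{k+1}$. An exact iteration preserves the maximum of the two values and the maximum of the two depths. By monotonicity, these maxima cannot increase in a down-run or decrease in an up-run.

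The routine *Descend* uses a counter $N$, which it copies when needed. It runs $\mathrm{Fold}(\mathcal C)$, erases the first component of the result, and returns the second. Here $\mathcal C$ acts on pairs $(u_i,u_i')$ as follows.

1. Merge copies of $u_1,\dots,u_k$ into $y=0$.
2. Repeat $N$ times: for $i=1,\dots,k$, if $u_i\ne0$, set $y$ to $g(u_1,\dots,u_{i-1},u_i',y,\dots,y)$.
3. Merge $u'_{k+1}$ into $y$, erase the other $u_i'$, and return $(g(u_1,\dots,u_{k+1}),\,y)$.

**Lemma 5.3.** *Suppose Descend starts with an expression $t\ne0$ and $N=n\ge1$, and returns $t'$.*

(a) *In a down-run, $\mathrm{val}(t')\prec\mathrm{val}(t)$ and $\|t'\|\le kn\|t\|$.*

(b) *In an up-run, $s\preceq\mathrm{val}(t')$ for every $s\prec\mathrm{val}(t)$ of height at most $n$.*

*Proof.* Step 2 makes at most $n$ rounds in a down-run and at least $n$ in an up-run. We apply Lemma 5.2. For the relations below, only its third condition needs proof. In checking it, write $t=g(t_1,\dots,t_{k+1})$ and $\tau=f(\mathrm{val}(t_1),\dots,\mathrm{val}(t_k))$.

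(a) Let $\rho(t,(u,u'))$ say that $u\sqsubseteq t$, that $\|u'\|\le kn\|t\|$, and that $u'=0$ or $\mathrm{val}(u')\prec\mathrm{val}(t)$.

After step 1, $\mathrm{val}(y)\prec\tau$. If the test $u_i\ne0$ succeeds, then $t_i\ne0$, so $\mathrm{val}(u'_i)\prec\mathrm{val}(t_i)$. By (L), the assignment preserves $\mathrm{val}(y)\prec\tau$. After step 3, therefore, $\mathrm{val}(y)\prec\mathrm{val}(t)$.

For $i\le k$, both $u_i$ and $u_i'$ have depth at most $kn(\|t\|-1)$. Step 2 makes at most $kn$ assignments, each adding at most one to this bound. Also $\|u'_{k+1}\|\le kn\|t\|$. So finally $\|y\|\le kn\|t\|$.

(b) Let $\rho(t,(u,u'))$ say that $t\sqsubseteq u$, and that $s\preceq\mathrm{val}(u')$ for every $s\prec\mathrm{val}(t)$ of height at most $n$.

The value of $y$ never decreases, since $y$ is the last argument in each assignment. We claim that after $h\le n$ rounds of step 2, it bounds every $s\prec\tau$ of height at most $h$. If $s\preceq\mathrm{val}(t_i)$ for some $i\le k$, step 1 ensures this. That covers $h=0$.

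Otherwise $s=f(s_1,\dots,s_k)$, where all $s_j\prec\tau$ have height at most $h-1$. For some $i$, we have $s_j=\mathrm{val}(t_j)$ for $j<i$, and $s_i\prec\mathrm{val}(t_i)$. Then $t_i\ne0$, so $u_i\ne0$, and round $h$ performs the assignment for $i$. At that moment:

- $s_j\preceq\mathrm{val}(u_j)$ for $j<i$;
- $s_i\preceq\mathrm{val}(u'_i)$;
- $s_j\preceq\mathrm{val}(y)$ for $j>i$, by induction.

The claim follows by monotonicity of $f$. Finally, step 3 covers the terms $s\prec\mathrm{val}(t_{k+1})$. ∎

**Counting.** Let $e_0=0$ and $e_{h+1}=g(e_h,0,\dots,0)$. By (L) and induction, $\mathrm{val}(e_{n+1})$ exceeds every term of height at most $n$. For $n\ge2$, the program $\mathrm{Count}(k,n)$ is:

> $x:=e_{n+1}$; $N:=n$;
> **while** $x\ne0$ **do** { *tick*; $x:=\mathrm{Descend}(x)$; $N:=N^2$ };
> decrement $N$ until it is $0$.

Here *tick* marks a place where code on other variables will be inserted.

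**Lemma 5.4.**

(a) *Every down-run of $\mathrm{Count}(k,n)$ has at most $V(k,2kn)$ ticks.*

(b) *Every up-run that reaches the end has more than $V(k,n)$ ticks.*

(c) *There is an exact run that reaches the end, with all variables $0$ at its start and finish.*

*Proof.* (a) Let $t_i$ be the content of $x$ when the loop test succeeds for the $i$th time, counting from $0$. In that round, $N\le n^{2^i}$. By Lemma 5.3(a), the values of the $t_i$ strictly decrease, and
$$\|t_i\|\le(n+1)\,k^i\,n^{2^i-1}\le(2kn)^{2^i}.$$
These values are nonzero. Appending $0$ gives a sequence as in the definition of $V(k,2kn)$.

(b) Let $s_0\succ\dots\succ s_L$ witness $L=V(k,n)$. We claim that at the $i$th loop test, for $i\le L$, we have $s_i\prec\mathrm{val}(x)$ and $N\ge n^{2^i}$. This holds for $i=0$. Given it for $i$, the loop cannot exit, and Lemma 5.3(b) gives $s_i\preceq\mathrm{val}(x)$ after the round. If $i<L$, the claim for $i+1$ follows. So there are at least $L+1$ ticks.

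(c) The exact run never blocks, and each routine terminates. The main loop terminates by (a). ∎

### 5.3 Hardness

**Theorem 5.5.** *Over finite data words, satisfiability for lockstep sentences with two registers is $\mathsf{Veblen}$-hard. For observers of fixed width $2k+1$, it is $\mathsf{Veblen}_k$-hard.*

*Proof.* Take an instance of a problem in $\mathsf{Veblen}$. Counter machines simulate Turing machines with counters at most doubly exponential in the running time [Minsky 1967]. So by (E), we can compute in elementary time numbers $k,n$ and a deterministic counter machine $M$ with the following properties. Started with zero counters, $M$ accepts iff the instance is positive, and the sum of its counters stays at most $V(k,n)$. For a problem in $\mathsf{Veblen}_k$, the number $k$ is fixed.

We build a term machine with a *budget* counter and two phases.

The first phase runs $\mathrm{Count}(k,n)$ and increments the budget at each tick.

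The second phase runs the reversal of $\mathrm{Count}(k,2kn)$ on fresh variables. At each tick, it simulates $M$ from its initial state to acceptance. An increment of $M$ takes one unit from the budget, a decrement returns one, and a zero test is performed by the instruction zero. After each simulation, the counters of $M$ are emptied into the budget.

Suppose $M$ accepts. By Lemma 5.4(b) and (c), the exact first phase provides a budget above $V(k,n)$. The reverse of the exact run of $\mathrm{Count}(k,2kn)$, with an exact simulation at each tick, completes an exact accepting run.

Conversely, take any accepting run. By Lemma 5.4(a), the first phase leaves a budget of at most $V(k,2kn)$. The second phase, restricted to the variables of Count and read backwards, is an up-run. By Lemma 5.4(b), it performs more than $V(k,2kn)$ simulations.

The total of the budget and the counters of $M$ is never increased by a simulated instruction. It decreases whenever a decrement removes more than one frame, or a nonzero counter is zeroed. Some simulation is therefore free of such errors. It starts with zero counters, so $M$ accepts.

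The term machine has size polynomial in $k$, $n$ and the size of $M$, and its maximum arity is $2k+1$. Theorem 5.1 completes the reduction. ∎

### 5.4 Undecidability

The last theorem shows why there must be a single observer, and why formulae with several registers must stop at the first difference.

**Theorem 5.6.** *Over finite data words, satisfiability is $\Sigma^0_1$-complete for each of the following extensions, already with two registers and observers of width $1$:*

(a) *rule 1 of Definition 3.1 also admits the formulae $\mathsf X\,o_j[r]$;*

(b) *there are two observers, and each subformula with several free registers uses one of them throughout.*

*Proof.* Membership is clear. For hardness, we encode halting runs of two-counter machines.

A configuration occupies two positions, one for each counter, and their letters name the transition to be taken. The run is followed by a list of distinct data $c_0,\dots,c_N$, labelled alternately $\#_0$ and $\#_1$. Write $\#$ for $\#_0\vee\#_1$. The counter value $i$ is represented by $c_i$.

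One register suffices to express this format, to require that all data of the run are listed, and to say that a counter is unchanged. A zero test is ${\downarrow_1}(\neg\#\ \mathsf U\ (\#\wedge{\uparrow_1}))$.

For an increment or decrement, we store the old value in register $1$, move two positions, check $\neg{\uparrow_1}$, and store the new value in register $2$. It remains to express that the datum in register $s$ immediately follows the datum in register $r$ in the list, where $\{r,s\}=\{1,2\}$.

For (a), take $o=\#\wedge{\uparrow_1}$ and the formula $E\ \mathsf U\ (o[r]\wedge\mathsf X\,o[s])$.

For (b), take the observers $o^p=\#_p\wedge({\uparrow_1}\vee\mathsf X{\uparrow_1})$ for $p\in\{0,1\}$, with agreement formulae $E^p$. Two distinct listed data satisfy $E^p\ \mathsf U\ (o^p[1]\wedge o^p[2])$ iff they are $c_i$ and $c_{i+1}$, in some order, for a $c_i$ labelled $\#_p$. We require this for some $p$ such that the datum in $r$ is listed under $\#_p$. The latter condition needs only one register and is placed outside the scope of ${\downarrow_2}$. ∎

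## 6. Conclusion

The table collects the complexities of satisfiability. The bold entries follow from Theorems 4.3, 4.4, 5.5 and 5.6. The others are from [Demri et al. 2007; Demri and Lazić 2009; Figueira et al. 2011].

| Future-time freeze LTL | Finite data words | Infinite data words |
|---|---|---|
| one register | Ackermann-complete | $\Pi^0_1$-complete |
| lockstep, two or more registers | **Veblen-complete** | $\mathbf{\Pi^0_1}$**-complete** |
| lockstep with look-ahead or two observers | $\mathbf{\Sigma^0_1}$**-complete** | not treated here |
| two unrestricted registers | $\Sigma^0_1$-complete | $\Sigma^1_1$-complete |

Two questions remain. For observers of fixed width, our upper and lower bounds lie at different levels $\mathsf{Veblen}_k$. We also do not know how far the fragment can be extended by using the gap-condition strengthenings of Kruskal's theorem.
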